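# Binary Bose-Einstein condensates in a periodically driven random potential beyond second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deformation of a Bose mixture by time-dependent disorder has so far been calculated only to second order in the disorder amplitude $\epsilon$, with no estimate of the error. We treat the full nonlinear Gross-Pitaevskii equations of a miscible three-dimensional mixture with arbitrary masses and densities, in a box whose side may be any power of $1/\epsilon$ from the first upward. For periodic driving we prove that the disorder expansion is asymptotic to all orders up to times $\epsilon^{-1+\delta}$, for every $\delta>0$. Its true small parameter is $(\epsilon t)^2$. We calculate the first nonlinear correction, which grows as $\epsilon^4t^3$ and comes from the merging of two driven quasiparticles. For symmetric mixtures it is strictly negative at every drive frequency, so the exponent of the time scale is optimal. Second-order theory therefore loses accuracy while the depletion is still very small.

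## I. Introduction

A weak random potential removes a small part of a Bose-Einstein condensate from the zero-momentum state. Huang and Meng calculated this deformation, or glassy fraction, in equilibrium [1]. Radonjić and Pelster followed it through a disorder ramp [2], and Lima, Radonjić and Pelster added the superfluid response [3]. Dynamic disorder has also been realized experimentally [4].

Abbas and Boudjemâa [5] obtained the deformation $n_R(t)$ of a binary condensate in periodically modulated disorder. They took $n_R\ll n$ as the condition of validity. They also found a nearly stationary regime and conjectured that it signals a Floquet condensate.

References [2,3,5] all stop at second order in the disorder amplitude $\epsilon$. This is delicate for a periodic drive, which is always resonant with a shell of Bogoliubov modes. The higher orders then grow with time, and their growth decides how long the theory can be used.

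Here we determine this growth and control the exact nonlinear solution. There are two main results.

1. The term of order $\epsilon^{2p}$ is at most $\epsilon^2t\,(\epsilon t)^{2p-2}$, up to logarithms. For $t\le\epsilon^{-1+\delta}$, the same bound holds for the difference between the exact deformation and the sum of the preceding terms. See Eq. (17).
2. The fourth-order term is $\Lambda_j\epsilon^4t^3$ with an explicit coefficient. See Eqs. (20)–(22).

The condition $n_R\ll n$ would allow times of order $\epsilon^{-2}$. The actual scale is $\epsilon^{-1}$.

The closest methods come from wave turbulence. Three-wave kinetics of Bogoliubov waves is well known at the formal level [6], and $\Lambda_j$ has the form of its collision term. Rigorous results near or at the kinetic time exist for the cubic Schrödinger equation without a condensate [7], including stochastic forcing [8], and for certain quadratic models [9]. They assume a fixed smooth spectrum. Here the spectrum collapses onto shells of width $1/t$, and the phase of the condensate is gapless.

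We borrow two ideas. Black, Drogin and Hernández used matrix concentration to bound the Dyson series of a linear random Schrödinger equation [10], and Ref. [11] carried this to the Benjamin–Ono equation through its integrability. Linares, Otto, Tempelmayr and Tsatsoulis estimated stochastic expansions inductively through their derivatives with respect to the noise [12]. Combining the two bounds every order of our problem without integrability and without counting diagrams.

Section II describes the modes of the clean mixture. Section III contains the expansion, the main results and the symmetric case. Section IV concludes. The Appendix proves the stability estimate and evaluates the long-time coefficients.

## II. Equilibrium mixture

We set $\hbar=1$ and use a periodic box of side $L$ and volume $V=L^3$, with Fourier series $f=V^{-1/2}\sum_{\bf k}f_{\bf k}e^{i{\bf k\cdot r}}$. The species $j=1,2$ have masses $m_j$ and densities $n_j$. The coupling matrix $(g_{jl})$ is positive definite and $g_{12}\neq0$.

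Write $\Phi_j=\sqrt{n_j+\rho_j}\,e^{i\theta_j}$ and $y=(\rho_j,\nabla\rho_j,\nabla\theta_j)_{j=1,2}$. Where the densities do not vanish, the Gross-Pitaevskii equations (GPE) read $\dot\rho_j=\delta H/\delta\theta_j$ and $\dot\theta_j=-\delta H/\delta\rho_j$, with

$$
H=\int d{\bf r}\Big[\sum_j\Big(\frac{n_j|\nabla\theta_j|^2}{2m_j}+\frac{|\nabla\rho_j|^2}{8m_jn_j}\Big)+\frac12\sum_{jl}g_{jl}\rho_j\rho_l+h(y)\Big],
$$

$$
h(y)=\sum_j\Big[\frac{\rho_j|\nabla\theta_j|^2}{2m_j}-\frac{\rho_j|\nabla\rho_j|^2}{8m_jn_j(n_j+\rho_j)}\Big].\tag{1}
$$

The function $h$ is analytic near $y=0$ and starts at cubic order.

### A. Bogoliubov modes

The matrix $g_{jl}\sqrt{n_jn_l/m_jm_l}+\delta_{jl}k^2/4m_j^2$ has two distinct positive eigenvalues $\Omega_b^2/k^2$, $b=\pm$, and real orthonormal eigenvectors $e_{jb}(k)$. The eigenvalues increase with $k$, and the group velocities $v_b=d\Omega_b/dk$ obey

$$
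C^{-1}\le v_b\le C(1+k).\tag{2}
$$

Put $E_j=k^2/2m_j$ and $x_{jb}=e_{jb}\sqrt{n_jE_j/\Omega_b}$. We label modes by $\mu=(b,s)$ with $s=\pm1$, and write $\omega_\mu=s\Omega_b$ and $\bar\mu=(b,-s)$. For ${\bf k}\ne0$, the quadratic part of $H$ is diagonalized by

$$
\rho_{j\bf k}=\sum_\mu x_{jb}\,\alpha_\mu({\bf k}),\qquad
\theta_{j\bf k}=-i\sum_\mu\frac{\omega_\mu x_{jb}}{2n_jE_j}\,\alpha_\mu({\bf k}),\tag{3}
$$

where $\alpha_\mu({\bf k})^*=\alpha_{\bar\mu}(-{\bf k})$. Thus $y_{\bf k}=B({\bf k})\alpha({\bf k})$, with a matrix satisfying

$$
\|B({\bf k})\|^2\le Ck(1+k).\tag{4}
$$

The linearized wavefunction $\rho_j/2\sqrt{n_j}+i\sqrt{n_j}\theta_j$ has Fourier coefficients $\sum_\mu\beta_{j\mu}\alpha_\mu$, where

$$
\beta_{j\mu}=\frac{e_{jb}}2\Big(\sqrt{\frac{E_j}{\Omega_b}}+s\sqrt{\frac{\Omega_b}{E_j}}\Big),\qquad
\mathcal W_{jb}\equiv\sum_s\beta_{j\mu}^2=\frac{e_{jb}^2}2\Big(\frac{E_j}{\Omega_b}+\frac{\Omega_b}{E_j}\Big).\tag{5}
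$$

### B. Three-wave vertex

Inserting (3) into (1), the cubic energy becomes $(6\sqrt V)^{-1}\sum U_{\mu_1\mu_2\mu_3}\alpha_{\mu_1}\alpha_{\mu_2}\alpha_{\mu_3}$. The sum is over ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$, and

$$
U_{\mu_1\mu_2\mu_3}=\sum_j\frac{x_{jb_1}x_{jb_2}x_{jb_3}}{4m_jn_j^2}\sum_{i<i'}{\bf k}_i\cdot{\bf k}_{i'}\Big[1+\frac{\omega_{\mu_i}\omega_{\mu_{i'}}}{E_j(k_i)E_j(k_{i'})}\Big].\tag{6}
$$

The vertex is real, depends only on the moduli $k_i$, and is unchanged when all three signs are reversed. It equals $\sqrt{k_1k_2k_3}$ times a combination of the cosines of the momentum triangle, with smooth coefficients of polynomial growth.

## III. Non-equilibrium evolution

As in Ref. [5], the mixture starts from $\Phi_j=\sqrt{n_j}$ and obeys

$$
i\partial_t\Phi_j=\Big[-\frac{\nabla^2}{2m_j}+\epsilon F(t)u({\bf r})+\sum_lg_{jl}(|\Phi_l|^2-n_l)\Big]\Phi_j,\qquad F=\frac{1-\cos\omega t}2.\tag{7}
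$$

We take $u$ to be a Gaussian field: $u_{\bf k}=R(k)^{1/2}\zeta_{\bf k}$, where $\zeta$ is real white noise and $R(k)=R_0e^{-\sigma^2k^2/2}$ with $\sigma>0$. Global solutions exist by the standard $H^1$ theory [13]. Homogeneity and number conservation give the deformation

$$
n_{Rj}=\langle|\Phi_j|^2\rangle-|\langle\Phi_j\rangle|^2=n_j-|\langle\Phi_j\rangle|^2.\tag{8}
$$

We fix all physical parameters, including $\omega>0$, and two exponents $0<\delta<1/2$ and $A\ge1$. We let $\epsilon\to0$ with

$$
\epsilon^{-1}\le L\le\epsilon^{-A},\qquad 1\le t\le T\le\epsilon^{-1+\delta}.\tag{9}
$$

Throughout, $\ell=\ln(1/\epsilon)$, and $O(\epsilon^\infty)$ means smaller than every power of $\epsilon$. Constants may depend on the fixed quantities and on the order of the expansion.

### A. Perturbation series

Let $u^<$ be the part of $u$ with $k\le\ell$. Since $R(\ell)=O(\epsilon^\infty)$, every moment of $\|u-u^<\|_{C^2}$ is $O(\epsilon^\infty)$. We build the series from $u^<$.

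In the variables (3), the equations of motion become

$$
y=\mathcal G\big[h'(y)+\epsilon Fu^<\hat e\big],\qquad G(z)=B\,(sz-\Omega_b)^{-1}B^\dagger.\tag{10}
$$

Here $\hat e\cdot y=\rho_1+\rho_2$, and the retarded propagator $\mathcal G$ multiplies $e^{-izt}$ by $G(z)$. It has no ${\bf k}=0$ component. The spatial mean of the phase obeys

$$
\partial_t\bar\theta_j=-\overline{\partial h/\partial\rho_j}-\epsilon F\bar u.
$$

Put $\eta=1/T$. The drive, extended by zero to $t<0$, equals $\int d\nu\,\hat F(\nu)e^{-izt}$ with $z=\nu+i\eta$ and

$$
\hat F=\frac{-i\omega^2}{4\pi z(z^2-\omega^2)},\qquad\int|\hat F|\,d\nu\le C\ell.
$$

Expand $y=\sum_d\epsilon^dy^{(d)}$, and write $h'(y)=\sum_{J\ge2}Q_J(y,\dots,y)$ with $Q_J$ multilinear. Iterating (10), $y^{(d)}$ is a finite sum of terms

$$
\int\prod_{i=1}^d\hat F(\nu_i)\,d\nu_i\;e^{-izt}\,Y,\qquad z=\nu+id\eta,\quad\nu=\sum_i\nu_i.\tag{11}
$$

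For $d=1$ we have $Y=G(z)u^<\hat e$. Otherwise $Y=G(z)Q_J(Y_1,\dots,Y_J)$, where the $Y_i$ are fields of the same kind whose orders $d_i$ add up to $d$. Each $Y$ is a polynomial in $\zeta$ and contains only momenta $0<k\le d\ell$. By homogeneity $\langle Y\rangle$ is constant in space, and hence zero.

### B. Size of the higher orders

Choose a cutoff $K$ with $d\ell\le K\le\epsilon^{-\delta}$. Define the Fourier multipliers

$$
r_\nu(k)=\sum_\mu\frac1{\eta+|\nu-\omega_\mu(k)|},\qquad w_\nu(k)=\sqrt{k\,r_\nu(k)}\;\mathbb 1_{k\le K}.
$$

By (4), for $k\le K$, ${\rm Re}\,z=\nu$ and ${\rm Im}\,z\ge\eta$,

$$
G(z)=w_\nu\tilde Gw_\nu,\qquad\|\tilde G\|\le CK,\qquad w_\nu^2\le4kT.\tag{12}
$$

We measure fields of zero mean, component by component, in the norm

$$
\|f\|_*=\|f\|_\infty+\|\nabla\nabla^{-2}f\|_\infty+T^{-1/2}\sup_{\nu',\nu''}\|w_{\nu'}fw_{\nu''}\|.
$$

The last term is an operator norm on $L^2$, with $f$ acting by multiplication. We write $X\prec x$ if $\langle|X|^M\rangle^{1/M}\le C_MK^Cx$ for all $M\ge1$, with an exponent $C$ that depends only on $d$. Such bounds can be multiplied, by Hölder's inequality.

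We use two published inequalities.

*Matrix Gaussian series* [14]. Let $X_q$ be fixed $D\times D$ matrices, let $g_q$ be independent standard normal variables, and put $v=\max(\|\sum X_qX_q^\dagger\|,\|\sum X_q^\dagger X_q\|)$. Then $\|\sum g_qX_q\|\ge x$ has probability at most $2De^{-x^2/2v}$.

*Maurey–Pisier inequality* [15]. Let $Y$ be a polynomial map of a standard Gaussian vector $\zeta$ into a normed space, with derivative $\partial Y$. Let $\zeta'$ be an independent copy of $\zeta$. Then, for $M\ge1$,

$$
\big\langle\|Y-\langle Y\rangle\|^M\big\rangle\le(\pi/2)^M\big\langle\|\partial Y(\zeta)\zeta'\|^M\big\rangle.
$$

**Gaussian fields.** We first show that every fixed real-linear operator $S$ on $L^2$ with $\|S\|\le1$ satisfies

$$
\|w_\nu S\zeta'\|_*\prec1,\tag{13}
$$

uniformly in $\nu$ and $S$.

The real and imaginary parts of the Fourier coefficients of $S\zeta'$ form a Gaussian vector with covariance at most the identity. Adding an independent Gaussian vector completes the covariance to the identity. By Jensen's inequality this can only increase the moments of a norm. It therefore suffices to treat

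$$
f=V^{-1/2}\sum_{\bf q}w_\nu(q)(g_{\bf q}+ig'_{\bf q})e^{i{\bf q\cdot r}}
$$

with independent standard normal coefficients.

Since $K/L\le\eta$, Eq. (2) shows that $r_\nu$ changes by a bounded factor across a cell of the momentum lattice. Sums are thus bounded by integrals. Equation (2) also gives $\int_0^{2K}r_\nu\,dk\le C\ell$. With $p=|{\bf k-q}|$ we have $d^3q=2\pi pq\,dp\,dq/k$, so

$$
\frac1V\sum_{{\bf q}\ne0}(1+q^{-2})w_\nu^2(q)\le CK^3\ell,\qquad
\frac1V\sum_{\bf q}w_\nu^2(q)\,w_{\nu''}^2(p)\le\frac{CK^4\ell^2}k.\tag{14}
$$

The first sum bounds the pointwise variances of $f$ and $\nabla\nabla^{-2}f$. By Bernstein's inequality, their suprema are controlled on a grid of $O(K^3V)$ points. This costs only a factor $C\sqrt\ell$.

For the operator norm take $X_{\bf q}=V^{-1/2}w_\nu(q)\,w_{\nu'}e^{i{\bf q\cdot r}}w_{\nu''}$. The matrix $\sum X_{\bf q}X_{\bf q}^\dagger$ is diagonal, and its entries are $w_{\nu'}^2(k)$ times the second sum in (14). The factor $k$ in (12) cancels the $1/k$. The same holds for $\sum X_{\bf q}^\dagger X_{\bf q}$, so $v\le CK^4\ell^2T$.

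Every $w_{\nu'}$ is at most a constant times a weight whose frequency lies on a grid of spacing $\eta$ in $[-CK^2,CK^2]$. The size of this grid and the matrix dimension are polynomial in $1/\epsilon$. A union bound proves (13).

**Induction on the order.** We claim that, uniformly in all frequencies,

$$
\|w_\nu^{-1}\partial Y\|\prec T^{d-1/2},\qquad\|Y\|_*\prec T^{d-1/2}.\tag{15}
$$

The first bound implies the second. To see this, use the Maurey–Pisier inequality with $\langle Y\rangle=0$, and apply (13) at fixed $\zeta$ with $S$ proportional to $w_\nu^{-1}\partial Y(\zeta)$.

For $d=1$, the operator $w_\nu^{-1}\partial Y=\tilde Gw_\nu R^{1/2}\hat e$ has norm $\prec T^{1/2}$. For $d>1$, let $\nu^{(i)}$ be the total frequency of $Y_i$. The product rule gives

$$
w_\nu^{-1}\partial Y=\sum_i\tilde G\,\big[w_\nu Q_J(Y_1,\dots,\cdot\,,\dots,Y_J)w_{\nu^{(i)}}\big]\,w_{\nu^{(i)}}^{-1}\partial Y_i.
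$$

The bracket has norm at most $CKT^{(J-1)/2}\prod_{i'\ne i}\|Y_{i'}\|_*$. For $J=2$ this follows from the definition of $\|\cdot\|_*$. For $J\ge3$ it follows from $w^2\le4KT$ and the sup norms. The total power of $T$ is

$$
\frac{J-1}2+\sum_i\Big(d_i-\frac12\Big)=d-\frac12,
$$

which proves (15).

**The phase.** The second term of $\|\cdot\|_*$ controls the nonzero modes of $\theta$. For $d>1$, the zero mode has the form (11) with $Y$ replaced by a component of $\overline{Q_J(Y_1,\dots,Y_J)}/iz$. We have $|z|\ge1/T$ and $\|\partial Y_i\|\prec T^{d_i}$. The gradient of this quantity with respect to $\zeta$ is therefore $\prec TV^{-1/2}T^{d-1/2}$. For $d=1$ the gradient is $O(TV^{-1/2})$. Since $TV^{-1/2}\le1$, the Maurey–Pisier inequality bounds its fluctuation by $T^{d-1/2}$.

Now take $T=t$ and $K=d\ell$, and integrate over the frequencies in (11). With $\vartheta=\theta-\langle\theta\rangle$,

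$$
\big\langle(\|y^{(d)}(t)\|_\infty+\|\vartheta^{(d)}(t)\|_\infty)^M\big\rangle^{1/M}\le C_M\ell^C\,t^{d-1/2}.\tag{16}
$$

### C. Glassy fraction

Let $\Psi_j=\sqrt{n_j+\rho_j}\,e^{i\theta_j}$, with $\rho$ and $\theta$ summed to order $N$. Appendix A proves the following. For each $M$ and all sufficiently large $N$, outside an event of probability $O(\epsilon^\infty)$,

$$
\|\rho\|_\infty\le C\epsilon^{1/2},\qquad\|\Phi-\Psi\|_\infty\le\epsilon^M\qquad\text{for all }t\le\epsilon^{-1+\delta}.
$$

In particular, no vortex forms anywhere in the box.

By homogeneity $\langle\Phi_j\rangle=\langle\overline{\Phi_j}\rangle$, and number conservation gives $|\overline{\Phi_j}|\le\sqrt{n_j}$. The exceptional event thus contributes $O(\epsilon^\infty)$ to (8). The deterministic phase $\langle\theta_j\rangle$ drops out of (8).

Fix an integer $P\ge1$, take $M,N\ge2P$, and expand $\sqrt{n_j+\rho_j}\,e^{i\vartheta_j}$ to degree $2P-1$. By (16), the Taylor remainder has mean $O(\ell^C\epsilon^{2P}t^P)$. By (16) and the Cauchy–Schwarz inequality, the polynomial terms may be averaged over all realizations.

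The linear terms have zero mean. A monomial with $J\ge2$ factors and total order $d$ has mean $O(\ell^C\epsilon^dt^{d-J/2})$. Odd $d$ gives zero, by the symmetry $\zeta\to-\zeta$. We obtain the **first main result**: uniformly in the range (9), the exact solution of (7) satisfies

$$
\boxed{\;n_{Rj}(t)=\sum_{p=1}^{P-1}\epsilon^{2p}n_j^{(2p)}(t)+O\big(\ell^C\epsilon^{2P}t^{2P-1}\big),\qquad n_j^{(2p)}=O(\ell^Ct^{2p-1}).\;}\tag{17}
$$

The coefficients may be taken at infinite volume. To see this, compute them by expanding (7) directly in $\Phi_j-\sqrt{n_j}$. Wick's theorem gives lattice sums of $\prod R(k_i)$ times time integrals of linear propagators. These propagators are built from $\cos\Omega_bt$, $\sin(\Omega_bt)/\Omega_b$ and smooth functions of ${\bf k}$. Each momentum derivative costs at most $t$ times a polynomial in the momenta. By Poisson summation, sums and integrals differ by $O(t^C(t/L)^M)$ for every $M$. This is $O(\epsilon^\infty)$ because $t/L\le\epsilon^\delta$.

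The first coefficient is

$$
n_j^{(2)}=\int\frac{d^3k}{(2\pi)^3}R\,\Big|\sum_\mu\beta_{j\mu}f_\mu\Big|^2,\qquad
f_\mu(k,t)=-is\gamma_b\int_0^te^{-i\omega_\mu\tau}F(t-\tau)\,d\tau,\tag{18}
$$

where $\gamma_b=x_{1b}+x_{2b}$. This is the quantity calculated for equal masses in Ref. [5].

### D. Growth law and time scale

Define the driven shells by $\Omega_b(k_b)=\omega$ and the second-harmonic shells by $\Omega_a(k_a')=2\omega$. At long times (18) gives the golden-rule law (Appendix B)

$$
n_j^{(2)}=\Upsilon_jt+O(t^{3/4}),\qquad\Upsilon_j=\sum_b\mathcal W_{jb}(k_b)\Gamma_b,\qquad
\Gamma_b=\frac{\gamma_b^2Rk^2}{16\pi v_b}\bigg|_{k_b}.\tag{19}
$$

Since $g_{12}\ne0$, one eigenvector has two nonzero components of equal sign. Hence $\Upsilon_j>0$ for both species and every $\omega>0$.

For the next order we exclude exactly collinear resonances, that is, we assume $k_a'\ne|k_b\pm k_c|$ for all branches $a,b,c$. Let $U_{abc}$ be the vertex (6) at moduli $(k_a',k_b,k_c)$ and signs $(-,+,+)$. Appendix B shows that $n_j^{(4)}=(\Lambda_j+o(1))t^3$, where

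$$
\Lambda_j=\frac13\sum_{abc}\mathcal K_{abc}\big[\mathcal W_{ja}(k_a')-\mathcal W_{jb}(k_b)-\mathcal W_{jc}(k_c)\big],
$$

$$
\mathcal K_{abc}=\frac{\pi k_a'\,U_{abc}^2\,\Gamma_b\Gamma_c}{2k_bk_c\,v_a(k_a')}\;\mathbb 1_{|k_b-k_c|<k_a'<k_b+k_c}.\tag{20}
$$

The bracket is the change in depletion when quasiparticles of branches $b$ and $c$ merge into one of branch $a$. Taking $P=3$ in (17) gives the **second main result**: uniformly for $\epsilon^{-\delta}\le t\le\epsilon^{-1+\delta}$,

$$
\boxed{\;\frac{n_{Rj}(t)}{\epsilon^2n_j^{(2)}(t)}=1+\Big[\frac{\Lambda_j}{\Upsilon_j}+o(1)\Big](\epsilon t)^2.\;}\tag{21}
$$

Consider now the symmetric mixture of Ref. [5], with $m_j=m$, $n_j=n$, $g_{jj}=g$ and $\mu_0=(g+g_{12})n$. Only the in-phase branch $\Omega^2=E(E+2\mu_0)$ is excited, so the collinearity condition concerns this branch alone. The kinetic energies on its two shells are

$$
E=\frac{k^2}{2m}=\sqrt{\mu_0^2+\omega^2}-\mu_0,\qquad E'=\frac{k'^2}{2m}=\sqrt{\mu_0^2+4\omega^2}-\mu_0.
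$$

Strict convexity of $\Omega$ gives $0<k'<2k$, so the condition always holds.

The scalar products in (6) are $m(E'-2E)$, $-mE'$ and $-mE'$. The inner sum then equals $2m\mu_0(E'+2E)/E$, which gives

$$
U^2=\frac{\mu_0^2E'(E'+2E)^2}{16n\omega^3}.
$$

Using $\mathcal W(k)=(E+\mu_0)/2\omega$ and $\mathcal W(k')=(E'+\mu_0)/4\omega$, we find

$$
\Upsilon=\frac{nk^3R(k)}{32\pi\omega},\qquad
\Lambda=-\frac{\pi\mu_0^2E'(E'+2E)^2\,\Upsilon^2}{96\,nE\omega\,(\mu_0^2+\omega^2)}\Bigg[4\sqrt{\frac{\mu_0^2+\omega^2}{\mu_0^2+4\omega^2}}-1\Bigg]<0.\tag{22}
$$

The exponent in (9) is therefore optimal, in the following sense. At $t=\epsilon^{-1+\delta}$ the relative error of second-order theory is exactly of order $\epsilon^{2\delta}$. Since $\delta$ is arbitrary, no bound $O(\epsilon^c)$ with $c>0$ holds for this error up to $t=1/\epsilon$. The same is true for any mixture with $\Lambda_j\ne0$. At $t=\epsilon^{-1+\delta}$ the deformation itself is only of order $\epsilon^{1+\delta}$, so its smallness does not measure the error.

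Equations (19) and (21) also show that the exact deformation grows linearly throughout the window. No stationary state is reached there. The rate contains the factor $e^{-\sigma^2k_b^2/2}$, so for $\sigma k_b\gg1$ the growth can look like the plateau reported in Ref. [5].

## IV. Conclusions

We have shown that the disorder expansion describes the nonlinear dynamics of a periodically driven Bose mixture to all orders, for times up to $\epsilon^{-1+\delta}$. The first correction comes from sum-frequency mixing within and between the two Bogoliubov branches. It sets a time scale proportional to the inverse square root of the disorder strength $\epsilon^2R_0$.

The results are mean-field results. They allow boxes of any polynomial size, but they do not cover the limit $L\to\infty$ at fixed $\epsilon$. They also leave open the dynamics for $t\gtrsim1/\epsilon$, and Floquet states prepared by other protocols.

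## Appendix

### A. Stability of the approximate solution

Take $T=\epsilon^{-1+\delta}$ and fix $N$. Let $\mathcal N_d$ be the sum of $\int\prod|\hat F(\nu_i)|d\nu_i\,\|Y\|_*$ over the terms (11). Choose $K=\epsilon^{-\kappa}$, with $0<\kappa\le\delta/8$ so small that the factors $K^C$ at orders $d\le N$ are below $\epsilon^{-\delta/4}$. By (15) and Markov's inequality, outside an event of probability $O(\epsilon^\infty)$,

$$
\epsilon^d\sqrt T\,\mathcal N_d\le\epsilon^{d\delta/2}\quad(d\le N),\qquad\epsilon\|u^<\|_\infty\le1,\qquad\|u-u^<\|_{C^2}\le\epsilon^N.\tag{A1}
$$

We assume (A1) from now on, and $y$ denotes the truncated series. Three facts follow.

* We have $\|y\|_\infty\le C\epsilon^{\delta/2}T^{-1/2}=C\epsilon^{1/2}$.
* Each space derivative costs $C\ell$, by Bernstein's inequality. Each time derivative costs $C\ell^2$, by the order-by-order equations. Hence the parts of $h''(y)$, $\Psi_j$ and $1/\Psi_j^*$ with $k>\sqrt K$ are $O(\epsilon^\infty)$ in $C^1$.
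* The truncated series solves the density-phase equations up to a residual $O(\epsilon^{N\delta/2})$ in $C^2$.

Let $\psi$ solve the GPE with potential $\epsilon Fu^<$, linearized about $\Psi$, with a source $f$ and $\psi(0)=0$. Norms below are in $L^2$ of space and of $0\le t\le T$. We write $X\lesssim X'$ for $X\le\epsilon^{-C}X'$, where **$C$ does not depend on $N$**. We will prove

$$
\|\psi\|\lesssim\mathcal E\equiv\|f\|+\epsilon^{N\delta/4}\|\psi\|.\tag{A2}
$$

**Low momenta.** Put $\delta\rho_j=2\,{\rm Re}(\Psi_j^*\psi_j)$ and $\delta\theta_j={\rm Im}(\psi_j/\Psi_j)$. The change of variables is pointwise. These functions therefore solve the linearized density-phase equations, with a source made of $f$ and of the residual times $\psi$. Its norm is $O(\mathcal E)$.

Let $\Pi_K$ project on $k\le K$, and set $\mathcal G_K=\Pi_K\mathcal G$ and $W=\Pi_{\sqrt K}h''(y)$. Then

$$
\Pi_K\delta y=\mathcal G_KW\,\delta y+Z,\qquad\|Z\|\lesssim\mathcal E.\tag{A3}
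$$

The term $Z$ collects the response to the source and to the tail of $h''(y)$. It includes $\overline{\delta\rho}$, which changes only through the source.

After conjugation by $e^{-\eta t}$, the operator $\mathcal G_K$ is the space-time multiplier $w\tilde Gw$ of (12). By causality, we may extend $W$ outside $[0,T]$ as we wish.

The part of $W$ linear in $y$ has the representation (11). We replace $e^{d\eta t}$ there by a smooth compactly supported function of $\eta t$ that agrees with it on $[0,T]$. This function is a superposition of pure frequencies with bounded total weight. Moreover,

$$
\|w\,e^{-i\nu t}Y\,w\|\le\sup_{\nu'}\|w_{\nu'+\nu}Yw_{\nu'}\|\le\sqrt T\,\|Y\|_*.
$$

By (A1), this part contributes $O(\epsilon^{\delta/2})$ to $\|wWw\|$. The rest of $W$, extended by zero, contributes at most $CKT\|y\|_\infty^2+O(\epsilon^\infty)\le CK\epsilon^\delta$. Thus $\|\tilde GwWw\|\le C\epsilon^{\delta/4}$, and

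$$
\|(\mathcal G_KW)^{i+1}\|\le\epsilon^{-1}\epsilon^{i\delta/4}\qquad(0\le i\le N).
$$

Iterate (A3) $N+1$ times. Each factor $W$ shifts momenta by at most $\sqrt K$, so the part of $\delta y$ above $K$ never reaches $k\le K/2$. Since $\|\Pi_K\delta y\|\le CK\|\psi\|$, we get $\|\Pi_{K/2}\delta y\|\lesssim\mathcal E$.

Recovering the nonzero modes of $\delta\theta$ from its gradient costs a factor $L$. Up to terms $\lesssim\mathcal E$, the derivative $\partial_t\overline{\delta\theta}$ involves only $\Pi_{\sqrt K}\delta y$, so the zero mode costs a factor $T$. Finally $\psi_j=\delta\rho_j/2\Psi_j^*+i\Psi_j\delta\theta_j$, and these coefficients have negligible tails beyond $\sqrt K$. Hence

$$
\|\Pi_{K/4}\psi\|\lesssim\mathcal E.\tag{A4}
$$

**High momenta.** The part $\psi^>$ with $k>K/4$ obeys

$$
\partial_t\psi^>=(-i\mathsf E+\mathsf A(t))\psi^>+f^>,\qquad\|f^>\|\lesssim\mathcal E,
$$

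by (A4). Here $\mathsf E={\rm diag}(E_j)\ge K^2/C$, and $\mathsf A$ is bounded and real-linear. It is Hamiltonian, meaning that $i\mathsf A$ is symmetric for the real scalar product. Its complex-linear part $\mathsf A_+$ is therefore anti-Hermitian and preserves the norm.

We remove the antilinear part $\mathsf A_-$ by the standard superadiabatic iteration [16]. The operator

$$
\mathsf S=i\int_0^\infty e^{-\tau\mathsf E}\mathsf A_-e^{-\tau\mathsf E}\,d\tau
$$

is Hamiltonian. It satisfies $[\mathsf S,-i\mathsf E]=-\mathsf A_-$ and $\|\mathsf S\|\le CK^{-2}\|\mathsf A_-\|$.

The variable $e^{\mathsf S}\psi^>$ obeys a Hamiltonian equation of the same form, with $\mathsf A$ replaced by $\mathsf A_++O(\|\mathsf S\|+\|\dot{\mathsf S}\|)$. The same estimates hold for all time derivatives. Each step thus improves the bounds on $\mathsf A_-$ and its time derivatives by a factor $\ell^CK^{-2}$.

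After finitely many steps $\|\mathsf A_-\|\le1/T$, and the total transformation is $1+o(1)$. The propagator is then bounded on $[0,T]$, so $\|\psi^>\|\lesssim\mathcal E$. Together with (A4), this proves (A2).

**Nonlinear terms.** For large $N$, the last term of (A2) can be absorbed, giving $\|\psi\|\lesssim\|f\|$. The elementary inequality $\partial_t\|\psi(t)\|_2^2\le C\|\psi(t)\|_2^2+\|f(t)\|_2^2$ makes this bound uniform in time. Space derivatives of $\psi$ obey the same equation with lower derivatives as additional sources. Hence

$$
\sup_t\|\psi\|_{H^2}\le\epsilon^{-C_0}\sup_t\|f\|_{H^2},
$$

with $C_0$ independent of $N$. By causality this holds on every interval $[0,T']$ with $T'\le T$.

Now take $\psi=\Phi-\Psi$. Its source consists of the residual, the term $\epsilon F(u-u^<)\Phi$, and terms quadratic and cubic in $\psi$. The space $H^2$ is an algebra and embeds in $L^\infty$, uniformly in $L\ge1$. As long as $X=\sup_{t\le T'}\|\psi\|_{H^2}\le1$,

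$$
X\le\epsilon^{-C_0}\big(V^{1/2}\epsilon^{N\delta/4}+C\ell^2X^2\big).
$$

Continuity in $T'$ gives $X\le2\epsilon^{-C_0}V^{1/2}\epsilon^{N\delta/4}$ up to $T'=T$. For large $N$ this yields $\|\Phi-\Psi\|_\infty\le\epsilon^M$.

### B. Second- and fourth-order coefficients

We fix a species and drop its index. Put $\phi=\rho/2\sqrt n+i\sqrt n\,\vartheta$. The quadratic part of the expansion of (8) is $\langle|\phi|^2\rangle$. By (16), terms with three or more factors contribute $O(\ell^Ct^{5/2})$ at order $\epsilon^4$. For $t\ge\epsilon^{-\delta}$, therefore,

$$
n^{(4)}=\langle|\phi^{(2)}|^2\rangle+2\,{\rm Re}\langle\phi^{(1)*}\phi^{(3)}\rangle+o(t^3).
$$

By Sec. III C we may evaluate this at $L=\epsilon^{-10}$. The zero mode is then negligible, and replacing sums by integrals costs $O(t^7/L)$. The modes obey

$$
\dot\alpha_\mu=-i\omega_\mu\alpha_\mu-is\Big[\epsilon\gamma_bFu_{\bf k}+\frac1{2\sqrt V}\sum_{\bf p+q=k}U_{\bar\mu\mu_1\mu_2}\alpha_{\mu_1}({\bf p})\alpha_{\mu_2}({\bf q})+\cdots\Big],
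$$

with $\mu_1,\mu_2$ summed. In particular $\alpha^{(1)}_\mu=f_\mu u_{\bf k}$.

**Resonant part.** For $t'\le t$ and $\Delta=\Omega_b-\omega$, define

$$
\tilde f_\mu(k,t')=e^{-is\omega t'}\varphi_\mu(k,t'),\qquad
\varphi_\mu=\frac{is\gamma_b}4\,\mathbb 1_{|\Delta|\le t^{-1/2}}\int_0^{t'}e^{-is\Delta\tau}d\tau.
$$

Inside the window $|\Delta|\le t^{-1/2}$ we have $|\partial_{t'}\varphi|\le C$ and $|\varphi|\le\bar\varphi\equiv C\min(t,1/|\Delta|)$. We use the norm

$$
\|f\|_\diamond^2=\int dk\,k(1+k)^CR(k)\sup_{t'\le t}|f(k,t')|^2.
$$

Direct integration of (18) gives $\|f\|_\diamond^2=O(t)$ and $\|f-\tilde f\|_\diamond^2=O(t^{1/2})$.

For smooth $\chi$ and $t_1\le t_2\le t$, Parseval's identity in $\Delta$ gives

$$
\int\frac{d^3k}{(2\pi)^3}R\chi\,\tilde f^*_\mu(k,t_2)\,e^{-i\omega_{\mu'}(t_2-t_1)}\tilde f_{\mu'}(k,t_1)=\delta_{\mu\mu'}\chi(k_b)\Gamma_bt_1+O(t^{1/2}).\tag{B1}
$$

Different branches do not contribute because their windows are disjoint. Opposite signs do not contribute because they are Fourier transforms of functions on opposite half-lines. Setting $t_1=t_2=t$ and using the bounds in $\|\cdot\|_\diamond$ proves (19).

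**Gain term.** With $k=|{\bf p+q}|$, Wick's theorem gives

$$
\langle|\phi^{(2)}|^2\rangle=\frac12\int\frac{d^3p\,d^3q}{(2\pi)^6}R(p)R(q)\Big|\sum s\beta_\mu U_{\bar\mu\mu_1\mu_2}\int_0^tdt_1\,e^{-i\omega_\mu(k)(t-t_1)}f_{\mu_1}(p,t_1)f_{\mu_2}(q,t_1)\Big|^2.
$$

The angular average is $\int k\,dk/2pq$. Including $\beta^2U^2$, the weight of $dk\,dp\,dq$ is at most $kp^2q^2R(p)R(q)$ times a polynomial. Plancherel's theorem in $\omega_\mu(k)$ bounds the expression by $Ct\|f\|_\diamond^4$. The same bound lets us replace $f$ by $\tilde f$ with error $o(t^3)$.

Put $x=\omega_\mu(k)-(s_1+s_2)\omega$. One integration by parts bounds the time integral by $Ct[\bar\varphi(p)+\bar\varphi(q)]/|x|$. The region $|x|>t^{-1/4}$ thus has squared norm $O(t^{11/4})$. For $s_1=-s_2$, the remaining region has $k=O(t^{-1/4})$, and the factor $k$ in the weight gives the same bound.

What remains is $s_1=s_2=s$ with $k\to k_a'$. The two signs are orthogonal, as in (B1). We freeze the smooth coefficients on the shells, apply Plancherel's theorem in $k$, and use (B1) in $p$ and $q$. The last integral is $\int_0^tt_1^2\,dt_1$, so

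$$
\langle|\phi^{(2)}|^2\rangle=\frac{t^3}3\sum_{abc}\mathcal K_{abc}\mathcal W_a(k_a')+o(t^3).\tag{B2}
$$

**Loss term.** Consider the part of $\phi^{(3)}$ with two cubic vertices. Contracting the two fields of the inner vertex with each other gives zero momentum, which is absent. With $q=|{\bf k-p}|$, the other contractions contribute to $\langle\phi^{(1)*}\phi^{(3)}\rangle$ the amount

$$
\begin{aligned}
-\sum\int&\frac{d^3k\,d^3p}{(2\pi)^6}R(k)R(p)\,s's_\lambda\,\beta_\mu\beta_{\mu'}\,U_{\bar\mu'\mu_1\lambda}U_{\bar\mu''\mu_2\lambda}\int_0^tdt_1\int_0^{t_1}dt_2\\
&\times f_\mu^*(k,t)\,e^{-i\omega_{\mu'}(k)(t-t_1)}f_{\mu_1}(p,t_1)\,e^{-i\omega_\lambda(q)(t_1-t_2)}f^*_{\mu_2}(p,t_2)f_{\mu''}(k,t_2).
\end{aligned}
$$

Both vertices are taken at $(k,p,q)$.

The angular average produces the kernel $\int dq\,\chi(q)e^{-i\omega_\lambda(q)\tau}$, where $\tau=t_1-t_2$ and $\chi=qUU/2kp$ on $|k-p|<q<k+p$. The cosines in $U$ are bounded rational functions of $q$ of fixed degree. Hence $\chi$ and $\chi/\omega_\lambda$ have bounded variation, with bounds polynomial in $k$ and $p$. The kernel is therefore $O(1/(1+\tau))$, and the whole term is at most $Ct\ln t\,\|f\|_\diamond^4$. Again we may replace $f$ by $\tilde f$.

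Put $\nu=(s''-s_2)\omega$. The integral of $e^{i\nu\tau'}$ times the kernel over $0<\tau'<\tau$ equals $\Sigma+O(1/(1+\tau))$, where

$$
\Sigma=\int dq\,\frac{i\chi}{\nu-\omega_\lambda+i0},\qquad{\rm Re}\,\Sigma=\pi\int dq\,\chi\,\delta(\nu-\omega_\lambda).
$$

For $\nu=0$ this follows from the bounded variation of $\chi/\omega_\lambda$, and ${\rm Re}\,\Sigma=0$. For $\nu=\pm2\omega$ it follows because $\chi$ is smooth near the resonance, which is not collinear. In both cases $\Sigma$ is continuous in $(k,p)$ on the shells.

Integrate by parts in $t_2$, using $\varphi(0)=0$. This replaces the $t_2$ integral by $\Sigma\,\tilde f^*_{\mu_2}(p,t_1)\tilde f_{\mu''}(k,t_1)$, with total error $O(t^2\ln^2t)$. By (B1), the $p$ integral gives $\delta_{\mu_1\mu_2}\Gamma_ct_1$.

Terms with $\mu'\ne\mu''$ oscillate in $t_1$ at a nonzero frequency. Another integration by parts shows that they are $O(t^2\ln t)$. For $\mu'=\mu''$, Eq. (B1) turns the $k$ integral into $\delta_{\mu\mu'}\Gamma_bt_1$. A real part survives only for $s_1=-s$ and $s_\lambda=s$.

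The part of $\phi^{(3)}$ with one quartic vertex is handled by the same steps, without the $t_2$ integral. In place of $\Sigma$ it has $i$ times a real multiple of $h''''(0)[B_\mu^*,B_\mu,B_{\mu_1}^*,B_{\mu_1}]$, where $B_\mu$ is a column of $B$. This vertex is real, so the term has no real part at order $t^3$. Hence

$$
2\,{\rm Re}\langle\phi^{(1)*}\phi^{(3)}\rangle=-\frac{2t^3}3\sum_{abc}\mathcal K_{abc}\mathcal W_b(k_b)+o(t^3).\tag{B3}
$$

Since $\mathcal K_{abc}=\mathcal K_{acb}$, adding (B2) and (B3) proves (20).
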